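\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\Oh}}
\newcommand{\ted}{\mathsf{ted}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\fst}{\mathsf{first}}
\newcommand{\lst}{\mathsf{last}}
\newcommand{\str}[1]{\mathsf{P}(#1)}
\newcommand{\Waves}{\mathsf{Waves}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Zp}{\mathbb{Z}_{+}}

\setlist[enumerate]{nosep,topsep=1ex}
\setlist[itemize]{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
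\newtheorem{definition}[theorem]{Definition}

\title{A Simple $\tOh(n+\poly(k))$-time Algorithm\\ for Bounded Tree Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{tree edit distance} of two ordered, node-labeled forests counts the insertions, deletions, and relabelings needed to turn one into the other. Das, Gilbert, Hajiaghayi, Kociumaka, Saha, and Saleh (FOCS'22) showed that a randomized algorithm can compute it, up to a threshold $k$, in $\Oh(n\log n+k^{15}\log k\log n)$ time. Their algorithm and its faster static successors shrink the input, which requires a study of two kinds of periodicity in trees.

We give a short proof of their theorem that uses no periodicity, no kernel, and no randomness. We evaluate the textbook recurrence for tree edit distance in the way that the Landau--Vishkin algorithm evaluates the recurrence for strings, keeping only the furthest state on each diagonal. The running time is $\Oh(n\log n+k^{12})$.
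\end{abstract}

\section{Introduction}

Tree edit distance~\cite{Sel77,Tai79} is the standard way to compare hierarchical data such as RNA secondary structures, parse trees, and XML documents; see~\cite{Bil05} for a survey. For inputs with $n$ nodes, Zhang and Shasha~\cite{ZS89} compute it in $\Oh(n^4)$ time with a recurrence that removes outermost roots. Klein~\cite{Kle98} steered this recurrence along heavy paths to obtain $\Oh(n^3\log n)$ time. Later work reached cubic~\cite{DMRW10} and then truly subcubic time~\cite{Mao21,NPS25}.

One can do much better for similar inputs. For strings at distance at most $k$, the method of furthest-reaching diagonals, due to Ukkonen~\cite{Ukk85}, Myers~\cite{Mye86}, and Landau and Vishkin~\cite{LV88}, takes $\Oh(n+k^2)$ time. For trees, Touzet~\cite{Tou05} achieved $\Oh(nk^3)$ time, and Akmal and Jin~\cite{AJ21} achieved $\Oh(nk^2\log n)$. The first bound of the form $\tOh(n+\poly(k))$, where $\tOh$ hides polylogarithmic factors, is due to Das, Gilbert, Hajiaghayi, Kociumaka, Saha, and Saleh~\cite{DGH22}. Their algorithm takes $\Oh(n\log n+k^{15}\log k\log n)$ time and is correct with high probability. Deterministic algorithms followed, running in time $\Oh(n+k^7\log k)$~\cite{DGH23} and $\Oh(n+k^6\log k)$~\cite{KS25}.

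All three solutions rest on a substantial structural theory. The proof in~\cite{DGH22} removes horizontal and vertical periodicity, refines the labels twice, analyzes greedy alignments, extends partial matchings, and samples levels at random. The simplest proof we know of is the kernelization of~\cite{DGH23}, which~\cite{KS25} refines. It cuts one forest into forests and contexts, and it finds disjoint copies of most pieces in the other forest by dynamic programming. It then shrinks these pieces using four replacement lemmas (horizontal or vertical, periodic or aperiodic) and repeats. In the dynamic setting, Hu, Kociumaka, Nogler, and Saha~\cite{HKNS26} recently avoided such preprocessing and obtained $\tOh(k^7)$ amortized update time, using dynamic programming on a new hierarchical decomposition of forests.

\subsection*{Our Result}

We work with ordered rooted forests whose nodes carry integer labels. An \emph{edit} relabels a node, deletes a node (its children take its place, in order), or inserts a node (the inverse of a deletion). Let $\ted(F,G)$ be the least number of edits turning $F$ into $G$. We set $\ted_{\le k}(F,G)=\ted(F,G)$ if this value is at most $k$, and $\ted_{\le k}(F,G)=\infty$ otherwise. The following statement implies the main theorem of~\cite{DGH22}.

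\begin{theorem}\label{thm:main}
For forests $F,G$ with $n$ nodes in total and a threshold $k\in\Zp$, the value $\ted_{\le k}(F,G)$ can be computed deterministically in $\Oh(n\log n+k^{12})$ time. If the labels are bounded by $n^{\Oh(1)}$, the time is $\Oh(n+k^{12})$.
\end{theorem}

The contribution is the proof: the algorithms of~\cite{DGH23,KS25} are faster, and they extend to weighted edits. We use only two classical subroutines, namely constant-time comparison of substrings and the $\Oh(n^4)$-time algorithm of~\cite{ZS89}.

Several ingredients are borrowed. We take the recurrence from~\cite{ZS89}, the choice of its direction from~\cite{Kle98}, and the order of evaluation from~\cite{Ukk85,Mye86,LV88}. Shasha and Zhang~\cite{SZ90} already applied the diagonal method to trees to obtain parallel algorithms, and identical subtrees are matched greedily in~\cite{DGH22}; we claim no novelty for Lemmas~\ref{lem:roots} and~\ref{lem:moves}. Lemma~\ref{lem:drift} is a variant of the pruning rules of~\cite{AJ21,KS25}. The observation that all but $k$ disjoint pieces of $F$ have nearby copies in $G$ is used in~\cite{DGH23}. The steps we believe to be new are Lemma~\ref{lem:dom}, by which one state per diagonal suffices along a whole heavy path, and Lemma~\ref{lem:few}, by which few pairs of subtrees need any real work.

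\section{Technical Overview}

For strings, the Landau--Vishkin algorithm works with pairs of suffixes. Deleting the first character of both suffixes never increases their distance. Hence, equal first characters can be matched greedily. Moreover, among the pairs reached at the same cost and with the same length difference (the same \emph{diagonal}), only the shortest one matters. Forests have the same property: deleting both leftmost roots, or both rightmost roots, never increases the distance.

\paragraph{One Heavy Path:}
To compare two trees, we peel the first one from the outside towards the leaf of its heavy path, and we peel the second one from the same side. The forests left over from the first tree are then nested. The diagonal of a pair of forests now consists of three differences: in preorder position, in postorder position, and in size. We show that if two pairs share a diagonal, then the smaller one arises from the larger by simultaneous root deletions (Section~\ref{sec:diag}). Thus, for each cost, we keep one pair on each of $\Oh(k^3)$ diagonals. Runs of greedy steps are skipped by binary search (Section~\ref{sec:waves}).

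\paragraph{Subtrees off the Path:}
This process recursively asks for distances between subtrees of $F$ that lie off the path and nearby subtrees of $G$. If the subtree of $F$ is small, we use the classical algorithm. If it is large and has an exact copy nearby in $G$, then this copy overlaps the queried subtree of $G$. Overlapping subtrees are nested, so the distance is just the difference of the sizes. The roots of all remaining subtrees of $F$ lie on $\Oh(k\log n)$ heavy paths, which leaves only $\Oh(k^3\log^2 n)$ subproblems (Section~\ref{sec:main}).

\section{Preliminaries}

\subsection{Forests and Alignments}

We identify a forest with its node set, and we write $A-X$ for $A$ with a node or a set of nodes $X$ deleted. For a node $u$ of an input forest, $\pre(u)$ and $\post(u)$ are its preorder and postorder numbers in that forest. Recall that $u$ is a proper ancestor of $u'$ if and only if $\pre(u)<\pre(u')$ and $\post(u)>\post(u')$. Deletions preserve both orders on the remaining nodes. The \emph{subtree} $T_u$ consists of $u$ and all its descendants. We write $A\cong B$ if forests $A,B$ have the same shape and labels. We set $\delta(u,v)=0$ if nodes $u,v$ have equal labels, and $\delta(u,v)=1$ otherwise.

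An \emph{alignment} of forests $A,B$ is a matching $M\subseteq A\times B$ that preserves both preorder and postorder, and hence ancestry. Its \emph{cost} is the number of unpaired nodes plus the number of pairs with different labels, that is,
\begin{equation}\label{eq:cost}
|A|+|B|-\sum_{(u,v)\in M}\bigl(2-\delta(u,v)\bigr).
\end{equation}
We use the standard equivalent definition of $\ted(A,B)$ as the minimum cost of an alignment~\cite{Tai79}. Note that $\ted(A,B)\ge \bigl||A|-|B|\bigr|$, and that $\ted(A,B)=0$ if and only if $A\cong B$.

\begin{definition}[Subforest]
A \emph{subforest} of an input forest $F$ is a forest of the form
\[F[i,j]=\{u\in F:\pre(u)\ge i\text{ and }\post(u)\le j\}.\]
For a non-empty subforest $A$, let $\fst(A)=\min_{u\in A}\pre(u)$ and $\lst(A)=\max_{u\in A}\post(u)$.
\end{definition}

Every subtree is a subforest, and a subforest contains all descendants of its nodes. The values $\fst(A)$ and $\lst(A)$ are attained by the leftmost and the rightmost root of $A$, and $A=F[\fst(A),\lst(A)]$. Thus, deleting either of these roots yields a subforest again.

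\begin{lemma}\label{lem:roots}
Let $u,v$ be the leftmost roots, or the rightmost roots, of non-empty forests $A,B$. Then $\ted(A-u,B-v)\le\ted(A,B)$ and
\begin{equation}\label{eq:rec}
\ted(A,B)=\min\begin{cases}
1+\ted(A-u,B),\\
1+\ted(A,B-v),\\
\delta(u,v)+\ted(T_u-u,T_v-v)+\ted(A-T_u,B-T_v).
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The nodes $u,v$ are both first in preorder or both last in postorder. Hence, an alignment that pairs both of them pairs them with each other. Discarding $u$ and $v$ therefore destroys at most one pair while lowering $|A|+|B|$ by two, so it does not increase~\eqref{eq:cost}. The three terms in~\eqref{eq:rec} are the minimum costs of alignments that leave $u$ unpaired, leave $v$ unpaired, and pair $u$ with $v$, respectively.
\end{proof}

\subsection{Standard Tools}

\begin{fact}[\cite{ZS89}]\label{fct:zs}
The edit distance of two trees with at most $m$ nodes can be computed in $\Oh(m^4)$ time.
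\end{fact}

The \emph{parenthesis string} $\str{A}$ of a forest $A$ records a depth-first traversal. It has an opening parenthesis for entering each node and a closing one for leaving it, both marked with the node's label. We have $A\cong B$ if and only if $\str{A}=\str{B}$. We apply the next fact to $\str{F}\str{G}$; it follows from suffix trees and lowest common ancestor queries.

\begin{fact}[\cite{FFM00,HT84}]\label{fct:lce}
A string of $m$ integers bounded by $m^{\Oh(1)}$ can be preprocessed deterministically in $\Oh(m)$ time so that any two of its fragments can be tested for equality in $\Oh(1)$ time.
\end{fact}

Connecting each internal node of a tree $F$ to one child with the largest subtree partitions $F$ into \emph{heavy paths}. Descending along any other edge at least halves the subtree size, so a path from the root meets at most $1+\log_2|F|$ heavy paths. We store the heavy paths and the lists of children in arrays, and we link each node with its two parentheses. This takes linear time.

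\section{Diagonals along a Heavy Path}\label{sec:diag}

From now on, $F$ and $G$ are trees. In this section and the next, we fix nodes $r\in F$ and $s\in G$ and aim to compute $\ted_{\le k}(T_r,T_s)$. The \emph{spine} is the part of the heavy path of $r$ that leads from $r$ down to a leaf; we call this leaf $z$.

Consider non-empty subforests $A\subseteq T_r$ and $B\subseteq T_s$. Their \emph{active roots} $u\in A$ and $v\in B$ are the leftmost roots if the leftmost root of $A$ is off the spine, and the rightmost roots otherwise. If $u$ is on the spine, then both outermost roots of $A$ are, so they coincide and $A=T_u$.

\begin{definition}[Moves and states]
There are three \emph{moves} from $(A,B)$, each with a target and a price. The two \emph{deletions} lead to $(A-u,B)$ and to $(A,B-v)$ at price $1$. The third move is:
\begin{itemize}
\item if $u$ is off the spine, the \emph{tree move} to $(A-T_u,B-T_v)$ at price $\ted(T_u,T_v)$;
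\item if $u$ is on the spine, the \emph{root move} to $(T_u-u,T_v-v)$ at price $\delta(u,v)+|B-T_v|$.
\end{itemize}
A move is \emph{free} if its price is $0$. A \emph{state reached at cost $c$} is a pair obtained from $(T_r,T_s)$ by moves of total price $c$. A state is \emph{final} if one of its forests is empty.
\end{definition}

Each move can be carried out by deleting outermost roots, so states are pairs of subforests. A tree move is free exactly when $T_u\cong T_v$. A root move is free exactly when $B=T_v$ and $\delta(u,v)=0$.

\begin{lemma}\label{lem:moves}
For a non-final state $(A,B)$, the value $\ted(A,B)$ is the minimum of $p+\ted(A',B')$ over the three moves, where $p$ is the price and $(A',B')$ is the target. A free move always attains this minimum.
\end{lemma}
\begin{proof}
If $u$ is on the spine, the first claim is~\eqref{eq:rec} with $A-T_u=\emptyset$. Otherwise, we have replaced the last term of~\eqref{eq:rec} by $\ted(T_u,T_v)+\ted(A-T_u,B-T_v)$, which is no larger and is still the cost of an alignment. A free move deletes equally many roots from the same side of $A$ and $B$, so its target satisfies $\ted(A',B')\le\ted(A,B)$ by Lemma~\ref{lem:roots}.
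\end{proof}

\begin{lemma}\label{lem:chain}
Any two states $(A,B)$ and $(A',B')$ satisfy $A'\subseteq A$ or $A\subseteq A'$. Moreover, if $A\ne\emptyset$, then $z\in A$, and every ancestor of $z$ outside $A$ is an ancestor of all nodes of $A$.
\end{lemma}
\begin{proof}
The active root of $A$ does not depend on $B$. Let $A_0=T_r$, and let $A_{i+1}$ be $A_i$ with its active root deleted. Once a node $u$ off the spine is active, the active side stays the same until all of $T_u$ is gone. Hence, a move turns $A_i$ into $A_i$, $A_{i+1}$, or $A_{i+|T_u|}$, and the first forest of every state belongs to the chain $A_0\supset A_1\supset\cdots$. In this chain, a spine node is deleted only when it is an ancestor of all remaining nodes; in particular, $z$ is deleted last. The ancestors of $z$ off the spine are ancestors of all of $T_r$.
\end{proof}

\begin{definition}[Diagonal]
The \emph{diagonal} of a non-final state $(A,B)$ is the triple
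\[\bigl(\,|A|-|B|,\ \ \fst(A)-\fst(B),\ \ \lst(A)-\lst(B)\,\bigr).\]
\end{definition}

\begin{lemma}\label{lem:drift}
Let $(A,B)$ be a non-final state reached at cost at most $k$. Count
\begin{enumerate}[label=(\roman*)]
\item all nodes of $T_r-A$,
\item those that precede all of $A$ in preorder,
\item those that follow all of $A$ in postorder, and
\item those that follow all of $A$ in preorder.
\end{enumerate}
Each count differs by at most $k$ from the analogous count for $T_s$ and $B$. Consequently, such states lie on at most $(2k+1)^3$ diagonals.
\end{lemma}
\begin{proof}
Fix one of the counts. We check that the nodes removed by each move on the way to $(A,B)$ contribute at most the price of that move to the difference. A deletion removes one node. A tree move removes subtrees $T_u,T_v$ lying on the same side of everything that remains. Either both are counted in full or neither is counted at all, and their sizes differ by at most $\ted(T_u,T_v)$. A root move removes nodes $u,v$ that are ancestors of everything that remains, so both or neither is counted, and it pays $1$ for every other removed node.

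The first three counts equal $|T_r|-|A|$, $\fst(A)-\pre(r)$, and $\post(r)-\lst(A)$. Hence, each coordinate of the diagonal takes at most $2k+1$ values.
\end{proof}

We now show that the furthest state on a diagonal is the best one.

\begin{lemma}\label{lem:dom}
If non-final states $(A,B)$ and $(A',B')$ lie on the same diagonal and $|A'|\le|A|$, then $\ted(A',B')\le\ted(A,B)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:chain} gives $A'\subseteq A$. Since the diagonals agree, we also have $\fst(B)\le\fst(B')$ and $\lst(B')\le\lst(B)$. Define
\begin{align*}
L_B&=\{x\in G:\fst(B)\le\pre(x)<\fst(B')\},\\
R_B&=\{y\in G:\lst(B')<\post(y)\le\lst(B)\},
\end{align*}
and define $L_A,R_A\subseteq F$ in the same way. Note that $|L_A|=|L_B|$ and $|R_A|=|R_B|$.

A node $x\in L_B\setminus B$ must satisfy $\post(x)>\lst(B)$, so it is an ancestor of all nodes of $B'$. It is not an ancestor of the leftmost root of $B$, which precedes it in preorder. Symmetrically, a node $y\in R_B\setminus B$ satisfies $\pre(y)<\fst(B)$, and it is an ancestor of all nodes of $B'$ but not of all nodes of $B$. If both $x$ and $y$ existed, then $y$ would precede $x$ in both orders, which is impossible for two nodes with a common descendant. Thus, $L_B\subseteq B$ or $R_B\subseteq B$.

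For the same reason, a node of $(L_A\cup R_A)\setminus A$ would be an ancestor of $z\in A'$ but not of all nodes of $A$. Lemma~\ref{lem:chain} rules this out, so both $L_A\subseteq A$ and $R_A\subseteq A$.

Suppose that $L_B\subseteq B$; the case of $R_B\subseteq B$ is the mirror image. Deleting the leftmost root $|L_A|=|L_B|$ times from each of $A$ and $B$ leaves $F[\fst(A'),\lst(A)]$ and $G[\fst(B'),\lst(B)]$. From these, we obtain $A'$ and $B'$ by deleting rightmost roots, equally many in both forests because $|A|-|A'|=|B|-|B'|$. By Lemma~\ref{lem:roots}, none of these simultaneous deletions increases the distance.
\end{proof}

\section{Furthest-Reaching Waves}\label{sec:waves}

\subsection{Sliding over Free Moves}

The \emph{slide} from a state is the longest sequence of free moves starting there. It is unique because only the third move can be free.

A \emph{block} is a non-empty range of consecutive siblings in $F$ or $G$, together with their subtrees. It corresponds to a fragment of $\str{F}$ or $\str{G}$. We store each forest of a state as a list of blocks. The initial state has two blocks, a deletion adds at most one (the children of the deleted root), and other moves do not increase the number of blocks. A state reached at cost at most $k$ thus has at most $k+2$ blocks. Its sizes, its diagonal, and the targets of its moves can be computed in $\Oh(k)$ time.

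\begin{lemma}\label{lem:slide}
For a state reached at cost at most $k$, the end of its slide can be computed in $\Oh(k\log n)$ time.
\end{lemma}
\begin{proof}
We use two kinds of jumps, and we stop as soon as the slide ends.

\emph{Horizontal jumps.} Suppose that the current state $(A,B)$ has its active root off the spine. Let $u_1,\ldots,u_a$ and $v_1,\ldots,v_b$ be the roots of the outermost blocks of $A$ and $B$ on the active side, listed from the outside. Let $j\le\min(a,b)$ be the largest integer such that $z\notin T_{u_i}$ and $T_{u_i}\cong T_{v_i}$ for all $1\le i\le j$. A candidate for $j$ is tested in $\Oh(1)$ time by comparing two fragments and checking that the first one avoids $z$. So we can find $j$ by binary search and make the next $j$ moves at once. After that, a block has vanished, or $u_{j+1}$ is on the spine, or the slide has ended. In consecutive jumps, the first outcome occurs at most $k+2$ times, and the second at most once per side. Hence, in $\Oh(k\log n)$ time, the slide ends or the active root is on the spine.

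\emph{Vertical jump.} In the latter case, the slide ends unless the state is a pair of subtrees $(T_u,T_v)$. Consider a spine node $u'\in T_u$ and a node $v'\in T_v$. We claim that the slide passes through $(T_{u'},T_{v'})$ if and only if, for some strings $X$ and $Y$,
\begin{equation}\label{eq:ctx}
\str{T_u}=X\cdot\str{T_{u'}}\cdot Y\quad\text{and}\quad\str{T_v}=X\cdot\str{T_{v'}}\cdot Y,
\end{equation}
where the middle factors are the fragments corresponding to $u'$ and $v'$.

This is necessary because a free move strips equal prefixes and equal suffixes from the two parenthesis strings. Conversely, \eqref{eq:ctx} says that the two forests become identical once $T_{u'}$ and $T_{v'}$ are each replaced by a leaf with the same fresh label. Suppose that a state $(A,B)$ with $A\ne T_{u'}$ has this property. If its active root is off the spine, then that root's subtree avoids $u'$ and is identical to the corresponding subtree of $B$. Otherwise, $A$ and $B$ are trees rooted strictly above $u'$ and $v'$, with equal root labels. In both cases, the third move is free and preserves the property. This proves the claim.

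For a given $u'$, the length of $X$ determines the only candidate for $v'$, so we can test~\eqref{eq:ctx} in $\Oh(1)$ time. The slide can remove a spine node only by a free root move, which starts from a pair of subtrees. Hence, the nodes $u'$ passing the test form a contiguous part of the spine starting at $u$. We find the lowest one by binary search, jump to $(T_{u'},T_{v'})$, and make the root move if it is free. By the choice of $u'$, the slide has no later root move, so horizontal jumps complete it.
\end{proof}

\subsection{Computing the Waves}

Algorithm~\ref{alg:waves} processes states in the order of their costs; the \emph{wave} $W_c$ holds states reached at cost $c$. It obtains the prices of tree moves from a procedure $\Dist$, which we define in Section~\ref{sec:main}.

\begin{algorithm}[ht]
\caption{$\Waves(r,s)$}\label{alg:waves}
$W_0\gets\{(T_r,T_s)\}$,\quad $W_1,\ldots,W_k\gets\emptyset$,\quad $d\gets\infty$\;
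\For{$c\gets 0$ \KwTo $k$}{
  replace each state in $W_c$ by the end of its slide\;
  \lForEach{final state $(A,B)\in W_c$}{$d\gets\min(d,\,c+|A|+|B|)$}
  \ForEach{diagonal that contains a non-final state of $W_c$}{
    select such a state $(A,B)$ with the smallest $|A|$, and let $u,v$ be its active roots\;
    \ForEach{move from $(A,B)$}{
      $p\gets$ the price of the move, using $\Dist(u,v)$ for a tree move\;
      \lIf{$c+p\le k$}{add the target of the move to $W_{c+p}$}
    }
  }
}
\KwRet{$d$ if $d\le k$, and $\infty$ otherwise}\;
\end{algorithm}

\begin{proposition}\label{prp:waves}
If each call $\Dist(u,v)$ returns $\ted_{\le k}(T_u,T_v)$, then $\Waves(r,s)$ returns $\ted_{\le k}(T_r,T_s)$. It makes $\Oh(k^4)$ such calls and spends $\Oh(k^5\log n)$ time outside them.
\end{proposition}
\begin{proof}
No move from the end of a slide is free, so round $c$ adds states only to later waves. By Lemma~\ref{lem:drift}, each round selects $\Oh(k^3)$ states. Thus, $\Oh(k^4)$ states are created in total, and the complexity bounds follow from Lemma~\ref{lem:slide}.

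Let $D=\ted(T_r,T_s)$. By Lemma~\ref{lem:moves}, every $(A,B)\in W_c$ satisfies $c+\ted(A,B)\ge D$; call the state \emph{tight} if equality holds. Final states have $\ted(A,B)=|A|+|B|$, so $d\ge D$ at all times. It remains to show that $d$ reaches $D$ if $D\le k$.

The initial state is tight, so there is a last wave $W_c$ that receives a tight state. The end of that state's slide is tight by Lemma~\ref{lem:moves}. If it is final, then $d$ becomes $D$. Otherwise, the state selected on its diagonal is tight by Lemma~\ref{lem:dom}. By Lemma~\ref{lem:moves}, one of the moves from the selected state has a price $p\ge1$ and a target $(A',B')$ with $c+p+\ted(A',B')=D\le k$. Since $p\le k$, this price is computed exactly. So $W_{c+p}$ receives a tight state, which contradicts the choice of $c$.
\end{proof}

\section{Main Algorithm}\label{sec:main}

We turn the input forests into trees by giving them new roots with a common label. This does not increase the distance because the new roots can be paired, and it does not decrease it by Lemma~\ref{lem:roots}. Let $F,G$ be the resulting trees, let $n=|F|+|G|$, and let $h=\lceil\log_2 n\rceil$. As $|F|<2^h$, a path from the root of $F$ meets at most $h$ heavy paths. We call Algorithm~\ref{alg:dist} on the roots of $F$ and $G$.

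\begin{algorithm}[ht]
\caption{$\Dist(r,s)$}\label{alg:dist}
\lIf{$\bigl||T_r|-|T_s|\bigr|>k$}{\KwRet{$\infty$}\label{ln:size}}
\lIf{$|T_r|\le 5kh$}{\KwRet{$\ted_{\le k}(T_r,T_s)$, computed using Fact~\ref{fct:zs}}\label{ln:small}}
\lIf{one of $T_r,T_s$ is identical to a subtree of the other}{\KwRet{$\bigl||T_r|-|T_s|\bigr|$}\label{ln:nested}}
\lIf{no result is stored for $(r,s)$}{run $\Waves(r,s)$ and store its result}
\KwRet{the result stored for $(r,s)$}\;
\end{algorithm}

The next two lemmas bound the number of runs of $\Waves$.

\begin{lemma}\label{lem:near}
If $\Waves(u,v)$ is run, then $u$ is among the top $k+1$ nodes of its heavy path, and $|\pre(u)-\pre(v)|\le 3kh$.
\end{lemma}
\begin{proof}
Both claims are clear for the roots of $F$ and $G$, whose preorder numbers are equal. Any other run is started when some run $\Waves(r,s)$ prices a tree move from a state $(A,B)$ reached at cost at most $k$. Since $u\in T_r$ is off the spine of $r$, its entire heavy path lies in $T_r$ and off that spine. The nodes above $u$ on this path are not in $A$. Tree moves remove whole subtrees, and root moves remove only spine nodes from $T_r$, so these nodes were removed by deletions. Hence, there are at most $k$ of them.

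If $u,v$ are the leftmost roots of $A,B$, then $\pre(u)-\pre(r)$ is count~(ii) of Lemma~\ref{lem:drift}. If they are the rightmost roots, then it is $|T_r|-|T_u|$ minus count~(iv). The same holds for $\pre(v)-\pre(s)$. Both $(r,s)$ and $(u,v)$ got past Line~\ref{ln:size}, so in either case
\[|\pre(u)-\pre(v)|\le|\pre(r)-\pre(s)|+3k.\]
Each nested run descends to a new heavy path, so the nesting depth is at most $h$, and the second claim follows.
\end{proof}

\begin{lemma}\label{lem:few}
If $\ted(F,G)\le k$, then $\Waves$ is run at most $14k^3h^2$ times.
\end{lemma}
\begin{proof}
Call a node $u\in F$ \emph{clean} if some node $u^*\in G$ satisfies $T_{u^*}\cong T_u$ and $|\pre(u)-\pre(u^*)|\le k$, and \emph{dirty} otherwise.

First, we show that $r$ is dirty whenever $\Waves(r,s)$ is run. Suppose that $r$ is clean. Lemma~\ref{lem:near} gives $|\pre(s)-\pre(r^*)|\le 4kh$. Due to Lines~\ref{ln:size} and~\ref{ln:small}, both $T_s$ and $T_{r^*}$ have more than $4kh$ nodes. A subtree occupies an interval of the preorder starting at its root, so one of $s,r^*$ lies in the subtree of the other. Since $T_{r^*}\cong T_r$, the call $\Dist(r,s)$ would have returned in Line~\ref{ln:nested}.

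Next, we show that at most $k$ dirty nodes can have pairwise disjoint subtrees. Fix an alignment $M$ of $F,G$ of cost at most $k$, and consider one of these nodes $u$. If $u$ is unpaired, then $M$ pays for $u$. If $(u,v)\in M$, then $|\pre(u)-\pre(v)|\le k$, because equally many paired nodes precede $u$ and $v$. As $u$ is dirty, $T_u\not\cong T_v$. Since $M$ preserves ancestry, it pairs nodes of these two subtrees only with each other, so it pays for an unpaired node or a relabeled pair within them. The subtrees $T_v$ arising in this way are pairwise disjoint too, so all these payments are distinct.

In particular, at most $k$ dirty nodes have no dirty proper descendant. The paths from the root to these nodes cover all dirty nodes and meet at most $kh$ heavy paths. By Lemma~\ref{lem:near}, this leaves at most $kh(k+1)$ choices for $r$, each with at most $6kh+1$ choices for $s$. No pair is run twice, so the number of runs is at most $kh\cdot 2k\cdot 7kh$.
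\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the labels are not bounded by $n^{\Oh(1)}$, we first replace them by their ranks in $\Oh(n\log n)$ time. The remaining preprocessing, including Fact~\ref{fct:lce}, takes $\Oh(n)$ time. We then call $\Dist$ on the roots of $F$ and $G$. If it tries to start more than $14k^3h^2$ runs of $\Waves$, we stop and report $\infty$, which is correct by Lemma~\ref{lem:few}.

Otherwise, every call $\Dist(r,s)$ returns $\ted_{\le k}(T_r,T_s)$, by induction on $|T_r|$. Indeed, the difference of the sizes is a lower bound on the distance, which justifies Line~\ref{ln:size}. In Line~\ref{ln:nested}, this bound is attained by deleting all nodes outside the copy of the smaller tree. Finally, $\Waves(r,s)$ calls $\Dist(u,v)$ only for proper descendants $u$ of $r$, so Proposition~\ref{prp:waves} applies.

As for the running time, in Line~\ref{ln:nested} the sizes differ by at most $k$. A copy of the smaller tree can thus only be rooted at one of the first $k+1$ nodes of the larger tree in preorder, and $k+1$ fragment comparisons suffice. We keep the stored results in a balanced search tree. Apart from running $\Waves$, a call to $\Dist$ therefore takes $\Oh((kh)^4)$ time, dominated by Line~\ref{ln:small}. By Proposition~\ref{prp:waves}, the total time after the preprocessing is
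\[\Oh\bigl(k^3h^2\cdot(k^5h+k^4\cdot(kh)^4)\bigr)=\Oh(k^{11}h^6).\]
Distinguishing whether $h^6\le k$, we get $k^{11}h^6\le k^{12}+h^{72}=\Oh(k^{12}+n)$.
\end{proof}

\section{Conclusion}

The method of furthest-reaching diagonals is enough to compute bounded tree edit distance in $\tOh(n+\poly(k))$ time. We used crude estimates throughout, and it would be interesting to know whether a finer version of this approach can compete with the $\Oh(n+k^6\log k)$ bound of~\cite{KS25}. The inequality in Lemma~\ref{lem:roots} depends on unit costs, so the weighted problem needs other arguments, such as those of~\cite{DGH23,KS25}.

\end{document}
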